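# A short proof of the escape–confinement theorem for relativistic diffusion in Schwarzschild spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchi and Le Jan proved that the relativistic diffusion in the full Schwarzschild spacetime, continued through the singularity, either escapes to infinity or becomes asymptotically confined within the photon sphere. We give a short proof of the full theorem, including the construction of the process and its infinite lifetime. A time change makes the singularity a regular turning point. The rest follows from Itô's formula for a few explicit functions and from the support theorem.

## 1. Introduction

Let $\mathcal S$ be the Kruskal–Szekeres extension of the Schwarzschild metric
$$g=f\,dt^2-f^{-1}dr^2-r^2|d\theta|^2,\qquad f=1-R/r,\quad \theta\in\mathbb S^2,\quad R>0 .$$
The *relativistic diffusion* $(\xi_s,\dot\xi_s)$ lives on the future unit tangent bundle $T^1\mathcal S$ and is parametrised by proper time $s$. Its generator is $L=H+\frac{\sigma^2}2\Delta_v$, where $\sigma>0$, $H$ generates the geodesic flow, and $\Delta_v$ is the Laplacian of the hyperbolic fibres. It was introduced by Dudley [D] in flat space and by Franchi and Le Jan [FL] in general.

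The radial velocity, energy and angular momentum are
$$T=\dot r,\qquad a=g(\partial_t,\dot\xi),\qquad \mathbf b=r^2\,\theta\times\dot\theta,\qquad b=|\mathbf b| .$$
The relation $g(\dot\xi,\dot\xi)=1$ gives
$$T^2=a^2-f-b^2V(r),\qquad V=f/r^2 . \tag{1}$$
The function $V$ increases strictly up to $r_*=3R/2$, where it equals $\kappa^2:=4/(27R^2)$, and then decreases strictly.

The diffusion can reach $r=0$ in finite proper time. The *extended diffusion* of [FL] then restarts from the white-hole singularity with the same values of $t,a,\mathbf b,\theta$. One may also replace $\theta$ by $-\theta$ at each passage. This is a symmetry of $L$ and does not affect the theorem. An initial condition is a point of $T^1\mathcal S$, or a point of the singularity with $b>0$.

**Theorem.** *The extended diffusion exists, is unique in law, and has infinite lifetime. From every initial condition, almost surely one of the following holds, and each has positive probability.*

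- ***Escape:*** *$r\to\infty$, $|a|\to\infty$, and $\theta$ converges to some $\theta_\infty$. The velocity $d(r\theta)/dt$ tends to the unit vector $\operatorname{sgn}(a)\,\theta_\infty$.*
- ***Confinement:*** *$\rho:=\limsup r\in[R,3R/2]$, $r$ vanishes at arbitrarily late times, $b\to\infty$, $\mathbf b/b$ converges, and $a/b\to\ell=\pm\rho^{-1}\sqrt{1-R/\rho}$.*

*Moreover:*

*(i) If $r_0>3R/2$ and $T_0>0$, escape has probability at least $1-C(R,\sigma)/T_0$.*

*(ii) If $R<r_0<3R/2$, $T_0=0$ and $\varepsilon>0$, then $\mathbb P(|\rho-r_0|<\varepsilon)\to1$ as $b_0\to\infty$.*

*(iii) If $r_0>R$, escape without touching $r=R$ has positive probability.*

### Previous work and what is new

The result is due to Franchi and Le Jan. The statement above contains their main theorem, Theorem 5 of [FL], together with their Theorems 2 and 4 (arXiv numbering). Their proof of Theorem 5 takes twelve lemmas, including comparison arguments and estimates on the durations of successive excursions. It also rests on a six-step proof that paths cannot stay trapped outside the hole, an analysis of the approach to the singularity, the construction of an entrance law, and a separate proof of non-explosion. I know of no other proof. Later work such as [BF, AT] treats general non-explosion criteria or other spacetimes.

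What is new is the proof. There are three main simplifications.

1. With $P=r^2T$ as a coordinate, $r^2L$ has polynomial coefficients on a manifold that is smooth at $r=0$. This constructs the extended process.
2. One Lyapunov function, $(1+a^2/b^2)/b-P/b^4$, replaces all the excursion estimates. It gives non-explosion of bounded paths, the convergence of $a/b$ and $\mathbf b/b$, and (ii).
3. One Itô computation for $\log(1+Z^2)$, where $Z$ is the unstable coordinate at the photon sphere, rules out trapping away from the singularity.

Section 7, which the theorem does not need, also derives the asymptotic shape of confined paths.

No result of [FL] is assumed, but several of its ideas are kept: the equations for $a,b,T$ and $\log b$, the use of a function like $1/T$ for escape, the evaluation of (1) at turning points, and the use of the support theorem. The time change is the one known for geodesics as Mino time [M]. Functions like $Z$ are used for the null geodesic flow, for example in [BV]. The Lyapunov test for non-explosion is Khasminskii's, and was applied to relativistic diffusions in [BF].

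### Conventions and standard tools

Multiplying lengths and proper time by $\sigma^2$, we assume $\sigma=1$. Put $\Gamma(G,G')=L(GG')-G\,LG'-G'LG$ and $\Gamma(G)=\Gamma(G,G)$. Then $L\varphi(G)=\varphi'(G)LG+\frac12\varphi''(G)\Gamma(G)$. Along the diffusion $X$,
$$G(X_s)=G(X_0)+\int_0^sLG+N_s,\qquad \langle N\rangle_s=\int_0^s\Gamma(G), \tag{2}$$
where $N$ is a continuous local martingale. We use the following standard facts [RY], which hold also on a stochastic interval $[0,\tau)$.

**(M1)** If $G\ge0$ and $LG\le-w\le0$ before $\tau$, then $G(X_s)$ converges as $s\uparrow\tau$, and $\mathbb E[\lim G+\int_0^\tau w]\le G(X_0)$. The same holds for time-dependent $G$, with $\partial_s+L$ in place of $L$.

**(M2)** A continuous local martingale $N$ converges if its bracket stays bounded, and otherwise oscillates between $-\infty$ and $+\infty$. On the event $\langle N\rangle_s=O(s)$ we have $N_s=o(s)$.

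**(M3)** Consequently, on the event that $X$ eventually stays in the open domain of $G$ and $\Gamma(G)(X_s)=O(1)$, we have $G(X_s)=\int_{s_0}^sLG+o(s)$ for large $s_0$. (Apply (2) from each integer time.)

We also use two textbook theorems on diffusions, stated where they are needed. Assertions about paths hold almost surely.

## 2. Construction of the process

### The generator

On a unit hyperboloid, linear forms $\mu,\nu$ in the velocity satisfy $\Delta_v\mu=3\mu$ and $\Gamma(\mu,\nu)=\mu\nu-g^{-1}(\mu,\nu)$. The functions $a,T,b_i$ are such forms. Geodesics conserve $a$ and $\mathbf b$, and differentiating (1) gives $HT$. Hence
$$
\begin{gathered}
Lr=T,\qquad L\theta=\mathbf b\times\theta/r^2,\qquad La=\tfrac32a,\qquad L\mathbf b=\tfrac32\mathbf b,\\
LT=\tfrac32T+(r-r_*)\frac{b^2}{r^4}-\frac R{2r^2},\\
\Gamma(a)=a^2-f,\qquad \Gamma(T)=T^2+f,\qquad \Gamma(b_i,b_j)=b_ib_j+r^2(\delta_{ij}-\theta_i\theta_j),\\
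\Gamma(a,T)=aT,\qquad\Gamma(a,b_i)=ab_i,\qquad\Gamma(T,b_i)=Tb_i .
\end{gathered}\tag{3}
$$
Also $\Gamma(r,\cdot)=\Gamma(\theta,\cdot)=0$. It follows that $Lb^2=4b^2+2r^2$ and, where $b>0$,
$$Lb=\tfrac32b+\frac{r^2}{2b},\qquad\Gamma(b)=b^2+r^2,\qquad \Gamma(a,b)=ab,\qquad\Gamma(T,b)=Tb. \tag{4}$$
For $P=r^2T$, equations (1) and (3) give
$$P^2=a^2r^4+r(R-r)(r^2+b^2), \tag{5}$$
$$LP=\tfrac32P+2ra^2+\Big(\frac R2-r\Big)\frac{b^2}{r^2}+r_*-2r. \tag{6}$$

### The state space

Let $\Sigma$ be the set of $(r,P,a,\theta,\mathbf b)$ satisfying (5), with $r\ge0$, $\theta\in\mathbb S^2$, $\mathbf b\perp\theta$ and $(r,b)\ne(0,0)$.

This is a smooth manifold without boundary. Indeed, the derivatives of (5) in $P$ and $a$ both vanish only if $P=ar=0$. Then $r\in\{0,R\}$, and the derivative in $r$ is nonzero. Near $r=0$, equation (5) itself forces $r\ge0$.

Only the coordinate along time translations has been dropped. If $(u,v)$ are Kruskal coordinates, with $v$ the time, adjoining $\chi=\log(\dot u+\dot v)$ identifies $T^1\mathcal S$ with $(\Sigma\cap\{r>0\})\times\mathbb R$. Time translations shift $\chi$, so the coefficients of $L$ do not depend on it. Thus $\chi$ is recovered by integration and cannot explode before the other coordinates. Near $r=0$ we use $t$ instead, and $\dot t=a/f$ is locally bounded there. It therefore suffices to work on $\Sigma$.

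### Passing through the singularity

By (3) and (6), $r^2L$ has polynomial coefficients in $(r,P,a,\theta,\mathbf b)$. It extends from the dense set $\{r>0\}$ to a smooth, possibly degenerate, diffusion operator on $\Sigma$. For any such operator on a manifold, the martingale problem has a unique solution up to the time of leaving every compact set, and this solution is strong Markov [H, §1.3]. Call its time parameter $\lambda$, so that $dr/d\lambda=P$.

The radius cannot vanish on an interval, because $P$ would vanish there too, whereas its drift at $r=0$ is $Rb^2/2>0$. So between two zeros $r$ has a positive maximum. There $P=0$, and (5) gives $r\ge R$. We have shown:
$$\text{any two zeros of } r \text{ are separated by a visit to } R. \tag{7}$$
In particular, the zeros are isolated.

Hence $s=\int r^2d\lambda$ is strictly increasing. In the time $s$ we obtain a continuous strong Markov process $(X_s)_{s<\zeta}$ that follows $L$ between isolated visits to $r=0$. This is the extended diffusion. Formula (2) holds for smooth functions on $\Sigma$, with no extra term at $r=0$.

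Conversely, for any such continuation, $ds/r^2=|dr/P|$ is integrable at each visit, since $|P|\sim b\sqrt{Rr}$. In the time $\lambda$ it therefore solves the martingale problem for $r^2L$. This proves uniqueness.

By construction,
$$\text{if }\zeta<\infty,\text{ then }\int_0^\zeta\frac{ds}{r^2}=\infty\ \text{ or }X\text{ leaves every compact subset of }\Sigma. \tag{8}$$

Finally, (4) gives
$$\log b_s=\log b_0+s+N_s,\qquad d\langle N\rangle_s=(1+r^2/b^2)\,ds. \tag{9}$$
By (M2), $N$ cannot tend to $-\infty$, so $b$ never vanishes once it is positive. Nor can $b$ vanish on an interval, since $Lb^2=2r^2>0$ at $b=0$. By the Markov property, we may assume $b_0>0$ when proving almost sure statements about the end of the path.

## 3. Unbounded paths escape

Put $y=T+2-r_*/r$ and $\mathcal O=\{r>r_*,\ y>1\}$.

**Lemma 1.** *There is $K=K(R)>0$ such that, for $X_0\in\mathcal O$,*
$$\mathbb P(X\text{ leaves }\mathcal O)\le\frac{1-e^{-K/y_0}}{1-e^{-K}} .$$
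*If $X$ never leaves $\mathcal O$, then $\zeta=\infty$ and escape holds.*

*Proof.* In $\mathcal O$ we have $|T|\le|a|$, so $Q=a^2+b^2+r^2$ satisfies $LQ\le5Q$. By (M1), $e^{-5s}Q$ stays bounded. By (8), the process cannot die in $\mathcal O$.

It can leave $\mathcal O$ only through $y=1$. Indeed, on arriving at $r=r_*$ from above we have $T\le0$, hence $y\le1$.

In $\mathcal O$ we have $-1<y-2<T<y$ and $\frac13<f<1$. So, for a constant $C=C(R)$,
$$Ly\ge\tfrac32y-C,\qquad \frac{y^2}{13}\le\frac{(T+2)^2}{13}\le T^2+\tfrac13\le\Gamma(y)\le y^2+1 .$$
For $G=e^{-K/y}$ with $K=26(C+1)$, we get
$$LG=\frac{KG}{y^2}\Big(Ly-\frac{\Gamma(y)}y+\frac{K\,\Gamma(y)}{2y^2}\Big)\ge\frac{Ke^{-K}}{2y}.$$
Applying (M1) to $1-G$ gives the probability bound. It also shows that on paths staying in $\mathcal O$, $y$ has a limit in $[1,\infty]$ and $\int_0^\infty ds/y<\infty$. So $y\to\infty$, and hence $T$, $r$ and $|a|$ tend to infinity.

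It remains to control the direction. By (3),
$$L\log|a|=1+o(1),\qquad L\log T\ge1-o(1),$$
and both functions have bounded $\Gamma$. Since $T\le|a|$, (M3) shows that $T$ and $|a|$ are both $e^{s+o(s)}$. By integration, so is $r$.

With $N$ as in (9), let $\tilde N=\int\mathbf 1_{\{b>r\}}dN$. Its bracket is at most $2s$, so $\sup_{[0,s]}|\tilde N|=o(s)$. Let $s'\le s$ be the last time at which $b\le r$, with $s'=0$ if there is none. Then
$$\log b_s-s=(\log b_{s'}-s')+\tilde N_s-\tilde N_{s'}\le o(s),$$
because either $s'=0$ or $b_{s'}\le r_{s'}$.

Thus $b/r\le e^{o(s)}$. So $|\dot\theta|=b/r^2\le e^{-s+o(s)}$ is integrable and $\theta$ converges. Also $r|\dot\theta|/|a|\to0$, and $T/|a|\to1$ by (1). Therefore
$$\frac{d(r\theta)}{dt}=\frac fa\,(T\theta+r\dot\theta)\to\operatorname{sgn}(a)\,\theta_\infty.\qquad\square$$

Since $y_0>T_0+1$ when $r_0>r_*$, Lemma 1 proves (i).

It also shows that **every path with unbounded radius has $\zeta=\infty$ and escapes.** To see this, start a trial when $r\ge2r_*$ and $T\ge0$, so that $y\ge\frac32$. Call the trial a failure if the path later leaves $\mathcal O$. Each trial fails with conditional probability at most a fixed number less than $1$, so there are only finitely many failures. If $r$ is unbounded, every failure is followed by another trial, because $T\ge0$ whenever $r$ reaches a new maximum. So some trial succeeds.

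## 4. Limits along bounded paths

**Lemma 2.** *On $\{\sup r<\infty\}$, either $\zeta<\infty$ and $b$ has a limit in $(0,\infty)$, or $\zeta=\infty$ and $\log b_s=s+o(s)$.*

*Proof.* For $r\le M$ and $q=b^2+M^2$,
$$Lq^{-1/2}=-(2b^2+r^2)\,q^{-3/2}+\tfrac32b^2(b^2+r^2)\,q^{-5/2}\le0 .$$
By (M1), $b$ has a limit in $[0,\infty]$ on every bounded path.

If $\zeta<\infty$, the local martingale $N$ in (9) then has a limit in $[-\infty,\infty]$, which is finite by (M2).

If $\zeta=\infty$, then $\limsup N>-\infty$ forces $b\to\infty$. Hence $\langle N\rangle_s=O(s)$ and $N_s=o(s)$. $\square$

The next lemma is the main estimate. Put
$$\alpha=\frac ab,\qquad \mathbf n=\frac{\mathbf b}b,\qquad A=\frac{1+\alpha^2}b .$$

**Lemma 3.** *On $\{\sup r<\infty\}$ we have $\zeta=\infty$, and $\alpha$ and $\mathbf n$ converge. Moreover, for each $M>0$ there are $B,C$ such that, if $X$ starts in $\mathcal D=\{r<M,\ b>B\}$ and $\tau$ is its exit time from $\mathcal D$, then*
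$$\mathbb E\sup_{s<\tau}|Y_s-Y_0|\le C\big(A_0+\sqrt{A_0}\big)\qquad\text{for }Y\in\{\alpha,\ 1/b,\ n_1,n_2,n_3\}. \tag{10}$$

*Proof.* Define
$$F=A-\frac P{b^4},\qquad w=A+\frac R{r^2b^2}.$$
The function $F$ is smooth on $\Sigma\cap\{b>0\}$, including at $r=0$. From (3), (4) and (6),
$$LA=-\frac A2+\frac{r^2(1+9\alpha^2)-2f}{2b^3},$$
$$L\frac P{b^4}=\frac R{2r^2b^2}+\frac{2r\alpha^2-1/r}{b^2}+\frac{(\frac32+8r^2/b^2)P+r_*-2r}{b^4}.$$

We work on $\Sigma_M=\{r\le M,\ b\ge1/M\}$, with constants depending only on $M$ and $R$. There (5) gives $|P|\le Cb(1+|\alpha|)$. Hence
$$LF\le-\frac w2+C\,\frac{1+\alpha^2+1/r}{b^2}.$$
Using $C/r\le R/(4r^2)+C^2/R$ and enlarging $C$, we obtain
$$|F-A|\le C\,\frac{1+|\alpha|}{b^3},\qquad LF\le-\frac w4+\Big(\frac Cb-\frac14\Big)A. \tag{11}$$

*Infinite lifetime.* By (11) there are constants $C_1,C_2$ such that $G=F+C_1$ satisfies
$$G\ge A/2,\qquad LG\le C_2G-w/4\qquad\text{on }\Sigma_M .$$
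Suppose that $\sup r<\infty$ and $\zeta<\infty$. By Lemma 2, $b$ is bounded and the path stays in $\Sigma_M$ for some integer $M$. Applying (M1) to $e^{-C_2s}G$ shows that $A$ is bounded and $\int_0^\zeta w\,ds<\infty$. So the path stays in a compact subset of $\Sigma$, and $\int_0^\zeta ds/r^2<\infty$. This contradicts (8).

*Convergence.* By (11) we can choose $B\ge1/M$ so that $0\le F\le2A$ and $LF\le-w/4$ on $\mathcal D$. Then (M1) gives
$$\mathbb E\int_0^\tau w\,ds\le8A_0 .$$
On the other hand, (3) and (4) give
$$
\begin{aligned}
L\alpha&=\frac{r^2\alpha}{2b^2},& L\frac1b&=-\frac1{2b}+\frac{r^2}{2b^3},& L\mathbf n&=-\frac{r^2}{2b^2}\,\mathbf n,\\
\Gamma(\alpha)&=\frac{r^2\alpha^2-f}{b^2},\quad& \Gamma\Big(\frac1b\Big)&=\frac1{b^2}+\frac{r^2}{b^4},\quad& \sum_i\Gamma(n_i)&=\frac{r^2}{b^2}.
\end{aligned}
$$
So $|LY|+\Gamma(Y)\le Cw$ on $\mathcal D$ for each $Y$ in (10). Up to time $\tau$, the total variation of the drift of $Y$ and the bracket of its martingale part therefore have expectation at most $8CA_0$. Hence $Y$ converges as $s\uparrow\tau$, and Doob's inequality gives (10).

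Finally, on $\{\sup r<M\}$ we have $b\to\infty$ by Lemma 2, so the path stays in $\mathcal D$ from some integer time on. The Markov property at integer times gives the convergence of $\alpha$ and $\mathbf n$. $\square$

Together with Section 3, this proves that $\zeta=\infty$ almost surely.

## 5. Bounded paths are confined

**Lemma 4.** *On $\{\sup r<\infty\}$ we have $\liminf r=0$.*

*Proof.* For $r>0$ put
$$\psi(r)=\kappa\,(r-r_*)\sqrt{\frac{r+3R}{r^3}},\qquad Z=T+b\,\psi(r).$$
One checks that
$$\psi^2=\kappa^2-V,\qquad\psi\psi'=\frac{r-r_*}{r^4},\qquad\psi'=\frac1{\kappa\sqrt{r^5(r+3R)}}>0 .$$
So (3) and (4) give
$$LZ=\big(\tfrac32+b\psi'\big)Z+\frac{r^2\psi}{2b}-\frac R{2r^2},\qquad\Gamma(Z)=Z^2+\kappa^2r^2 .$$

Consider the event that $r$ eventually stays in a fixed compact interval of $(0,\infty)$. It suffices to show that this event is null. Put $G=\frac12\log(1+Z^2)$ and $z=|Z|/\sqrt{1+Z^2}\in[0,1)$. Then
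$$|\partial_ZG|\le z,\qquad Z\,\partial_ZG=z^2,\qquad \Gamma(Z)\,\partial_Z^2G=(1-2z^2)\big(z^2+\kappa^2r^2(1-z^2)\big).$$
For $r$ in the interval and $b\ge1$, it follows that $\Gamma(G)$ is bounded and that
$$LG\ge b\psi'z^2+\tfrac12\kappa^2r^2-Cz\ge2c\,(1+bz^2)-Cz$$
for some constants $c,C>0$. Since $1+bz^2\ge2z\sqrt b$ and $b\to\infty$, eventually
$$LG\ge c\,(1+bz^2).$$
By (M3), $G\to\infty$. Therefore $z\to1$ and $LG\to\infty$. By (M3) again, $G(X_s)/s\to\infty$.

But $\alpha$ converges, so (1) gives $Z=O(b)$. Lemma 2 then gives $G(X_s)\le s+o(s)$, a contradiction. $\square$

We can now finish the description of a bounded path. Let $\ell=\lim\alpha$.

When $0<r<R$, (1) gives $T^2\ge R/r-1>0$. Each stay in this range is therefore monotone, and lasts at most $\int_0^R(R/r-1)^{-1/2}dr=\pi R/2$. Apart from an initial one, each such stay joins $0$ and $R$. By Lemma 4 and (7), the zeros of $r$ form a sequence $s_k\to\infty$.

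Let $m_k$ be the maximum of $r$ on $[s_k,s_{k+1}]$. Then $m_k\ge R$ by (7), and $\rho=\limsup m_k$. At this maximum $T=0$, so (1) gives $\alpha^2=V(m_k)+f(m_k)/b^2$. Hence $V(m_k)\to\ell^2$, and
$$\rho\ge R,\qquad V(\rho)=\ell^2 .$$

Equation (1) also shows that
$$\alpha^2\ge\kappa^2\quad\text{whenever }r=r_* . \tag{12}$$
If $\rho>r_*$, the path would cross $r_*$ at arbitrarily late times. This would give $V(\rho)=\ell^2\ge\kappa^2$, which is impossible. So $\rho\le r_*$.

Together with Lemmas 2 and 3, this shows that **every bounded path satisfies confinement.** The dichotomy is proved.

## 6. Both alternatives occur

**Proof of (ii).** Fix a small $\eta>0$. Suppose that $r_0<r_*$ and $\alpha_0^2<\kappa^2-2\eta$, and apply (10) with $M=r_*$. Here $A_0\le(1+\kappa^2)/b_0$. So if $b_0$ exceeds some $B_\eta$, then with probability at least $1-\eta$,
$$|\alpha_s^2-\alpha_0^2|\le\eta\quad\text{and}\quad b_s\ge2B\qquad\text{for all }s<\tau .$$
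On this event the path cannot leave $\mathcal D$ through $b=B$. By (12), it cannot leave through $r=r_*$ either. Thus
$$\mathbb P\big(\text{confinement and }|V(\rho)-\alpha_0^2|\le\eta\big)\ge1-\eta. \tag{13}$$

In the setting of (ii), $\alpha_0^2=V(r_0)+f(r_0)/b_0^2\to V(r_0)<\kappa^2$. Since $V:[R,r_*]\to[0,\kappa^2]$ is a homeomorphism and $\eta$ is arbitrary, (ii) follows.

**Positive probabilities and (iii).** Fix a small $\eta$ and consider
$$U_1=\{r>r_*,\ T>0\},\qquad U_2=\{R<r<r_*,\ \alpha^2<\kappa^2-2\eta,\ b>B_\eta\}.$$
These sets are open and meet each of the two exterior regions. Escape within $\mathcal O$ has positive probability from every point of $U_1$, by Lemma 1. Confinement has positive probability from every point of $U_2$, by (13). It remains to reach these sets.

We use the Stroock–Varadhan support theorem [IW, Theorem VI.8.1], localised by a cutoff. Take a Stratonovich equation with smooth coefficients, and replace the noise by a smooth control. The theorem says that every uniform neighbourhood of the controlled path, on a compact time interval, has positive probability.

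Here the control is the acceleration, since the noise spans all velocity directions. So the controlled paths are exactly the lifts $(\xi,\dot\xi)$ of smooth future-directed timelike curves parametrised by proper time (see [BF, §2.2]).

- In an exterior region, every smooth curve $(r_s,\theta_s)$ with $r_s>R$ is the spatial part of such a curve: solve (1) for $a$ and integrate $\dot t=a/f$. So from any exterior point, each $U_i$ is reached with positive probability without touching $r=R$. This proves (iii).
- From the white hole $\{0<r<R,\ T>0\}=\{v<-|u|\}$, we can steer onto a timelike line on which $u\ne0$ and $\theta$ are constant. This line enters an exterior region.
- By the dichotomy, almost every path from any initial condition visits an exterior region or the white hole.

The Markov property now gives positive probability to both alternatives, from every initial condition. **The theorem is proved.** $\blacksquare$

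## 7. Complement: the shape of confined paths

On a confined path, take the swept angle $\phi=\int b\,ds/r^2$ as time, and let $\phi_k$ be its value at the $k$-th zero of $r$. Since $\mathbf n$ converges, the angle measured in the limiting plane has increments $(1+o(1))\,d\phi$.

**Proposition.** *On confinement, $r(\phi_k+\cdot)$ converges in $C^1$ on compact intervals to the solution of*
$$\bar r''=2\ell^2\bar r^3-\bar r+R/2,\qquad \bar r(0)=\bar r'(0)=0 .$$
*This is the orbit of a null geodesic with $a/b=\ell$. If $\rho<3R/2$, put*
$$\Psi=\int_0^\rho\frac{dr}{\sqrt{r(R-r+\ell^2r^3)}} .$$
*Then $\phi_{k+1}-\phi_k\to2\Psi$, and every turning point of $r$ strictly between $\phi_k$ and $\phi_{k+1}$ has angle $\phi_k+\Psi+o(1)$ and radius $\rho+o(1)$.*

This contains Corollary 3 of [FL]. It also proves the statement on downcrossings that their Remark 11 describes as very likely.

*Proof.* The function $p=P/b=dr/d\phi$ is bounded along the path, by (5). By (3), (4) and (6),
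$$Lp=\frac b{r^2}\Big(2\alpha^2r^3-r+\frac R2\Big)+O(1/b),\qquad\Gamma(p)=\frac{r^4f+r^2p^2}{b^2}.$$
By Lemma 2 and (M2), the martingale part $N$ of $p$ converges. Thus
$$dr=p\,d\phi,\qquad dp=\big(2\ell^2r^3-r+R/2+o(1)\big)\,d\phi+dN,$$
with $r=p=0$ at $\phi_k$. Gronwall's inequality gives the convergence.

The limit satisfies $\bar r'^2=\bar r(R-\bar r+\ell^2\bar r^3)$. If $\rho<r_*$, then $0$ and $\rho$ are consecutive simple roots of the right side. So $\bar r$ oscillates between them with period $2\Psi$. Its derivative vanishes exactly at the multiples of $\Psi$, and changes sign there.

For large $k$, the zeros of $p(\phi_k+\cdot)$ in $[0,5\Psi/2]$ therefore lie near $0$, $\Psi$ and $2\Psi$, with at least one near each. Near $0$ and $2\Psi$ we have $r<R$, so by (5) these zeros of $p$ are zeros of $r$. By (7) they correspond to $\phi_k$ and $\phi_{k+1}$ alone. The remaining zeros lie near $\Psi$, where $r$ is near $\rho$. $\square$

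## References

[AT] J. Angst and C. Tardif, *On the Poisson boundary of the relativistic Brownian motion*, arXiv:1812.11250.

[BF] I. Bailleul and J. Franchi, *Nonexplosion criteria for relativistic diffusions*, Ann. Probab. 40 (2012), 2168–2196.

[BV] L. Bigorgne and R. Velozo Ruiz, *Relatively non-degenerate integrated decay estimates for massless Vlasov fields on Schwarzschild spacetimes*, arXiv:2501.09730.

[D] R. M. Dudley, *Lorentz-invariant Markov processes in relativistic phase space*, Ark. Mat. 6 (1965), 241–268.

[FL] J. Franchi and Y. Le Jan, *Relativistic diffusions and Schwarzschild geometry*, Comm. Pure Appl. Math. 60 (2007), 187–251; arXiv:math/0410485.

[H] E. P. Hsu, *Stochastic Analysis on Manifolds*, Amer. Math. Soc., 2002.

[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, North-Holland/Kodansha, 1981.

[M] Y. Mino, *Perturbative approach to an orbital evolution around a supermassive black hole*, Phys. Rev. D 67 (2003), 084027.

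[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999, Chapters II, IV and V.
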